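\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathbf U}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the winding theorem for the block determinants of a unitary Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Baudoin and Wang on the large time behavior of a block determinant of a unitary Brownian motion. It\^o's formula shows that each positive real power of the determinant, multiplied by a deterministic exponential, is a martingale. The Cauchy limit of the windings follows by taking an exponent of order $1/t$.
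\end{abstract}

\tableofcontents

\section{Introduction}

Spitzer's theorem \cite{Spitzer} says that the winding angle of a planar Brownian motion is asymptotically Cauchy distributed. Baudoin and Wang \cite{BW} found an analogue for the determinant of a square block of a Brownian motion on the unitary group. The purpose of this note is to give a short proof of their result, which reads as follows.

\begin{theorem}\label{main}
Fix $1\le k\le n-1$ and write a Brownian motion on $\U(n)$ in block form
\[
U_t=\begin{pmatrix} X_t & Y_t\\ Z_t & W_t\end{pmatrix},\qquad Z_t\in\C^{k\times k}.
\]
If $\det Z_0\neq0$, then almost surely $\det Z_t$ never vanishes, and
\[
\det Z_t=\varrho_te^{i\theta_t}
\]
for a continuous semimartingale $\varrho$ with values in $(0,1]$ and a real continuous local martingale $\theta$. As $t\to+\infty$, in distribution,
\[
\varrho_t^2\to\prod_{j=1}^{\min(k,n-k)}\mathfrak B_{j,\max(k,n-k)}
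\qquad\text{and}\qquad
\frac{\theta_t}{t}\to\mathcal C_{k(n-k)}.
\]
Here the $\mathfrak B_{a,b}$ are independent beta variables with parameters $(a,b)$, and $\mathcal C_a$ is the Cauchy law with characteristic function $e^{-a|s|}$.
\end{theorem}

One word differs from \cite[Theorem 1.1]{BW}, where $\theta$ is called a martingale. This has to be read as \emph{local} martingale: we prove in Proposition \ref{strict} that $\E|\theta_t|=+\infty$ for large $t$.

The proof in \cite{BW} starts from a skew-product decomposition along the Stiefel fibration, which reduces the windings to an additive functional of a matrix Jacobi process. That functional is analyzed with a Girsanov transform in the manner of Yor \cite{Yor}, the Karlin--McGregor formula and an expansion in Jacobi polynomials. A duality argument then covers $k>n-k$. The monograph \cite{BDW} also works with the fibration and the eigenvalue process, and the extensions to simultaneous windings in \cite{BDKW,Kuijper} go through flag manifolds and Jacobi processes on simplices.

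Our proof uses none of these tools and treats all $k$ at once. Its main step is the identity
\begin{equation}\label{key}
\E\left(\varrho_t^{\lambda}e^{i\lambda\theta_t}\right)=\varrho_0^{\lambda}e^{i\lambda\theta_0}\,e^{-k(n-k)\lambda t-k\lambda^2t},\qquad\lambda>0,
\end{equation}
which comes directly from It\^o's formula for $\log\det Z_t$. For $\lambda=s/t$ the right-hand side tends to $e^{-k(n-k)s}$. On the left-hand side the factor $\varrho_t^{s/t}$ tends to $1$, because $U_t$ converges to the Haar measure. What remains is the characteristic function of $\theta_t/t$.

Several ingredients have precedents. For integer $\lambda$, identity \eqref{key} is the last formula of \cite{BW}, obtained there as a by-product of the skew-product decomposition and the Girsanov transform. The two trace computations in Lemma \ref{log} are the stochastic form of the fact that minors are eigenfunctions of both the Laplacian and the conformality operator of $\U(n)$, see Ghandour and Gudmundsson \cite[Theorem 7.2]{GG}. Passing to the complex logarithm is the idea behind Durrett's proof of Spitzer's theorem \cite{Durrett}. Baudoin and Reber \cite{BR} use a bounded martingale, after a reduction to the radial process, to obtain a Cauchy limit for determinant windings in non-compact tube domains. The limit law of the modulus is known \cite[Proposition 2.4]{Rouault}, and we derive it by a classical Gaussian argument. What this note adds is the observation that \eqref{key} can be proved directly for all real $\lambda>0$, and that it gives both the non-vanishing of the determinant and the Cauchy law.

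Section \ref{sec-log} establishes \eqref{key}. The two limits are proved in Sections \ref{sec-modulus} and \ref{sec-winding}, which completes the proof of Theorem \ref{main}. The last two subsections are complements and are not used in that proof.

\bigskip

\textbf{Notations:}

\begin{itemize}
\item $P=(0\ \ I_k)\in\C^{k\times n}$ and $Q=\begin{pmatrix}I_k\\0\end{pmatrix}\in\C^{n\times k}$, so that $Z_t=PU_tQ$.
\item $dM\,dN$ is the differential of the quadratic covariation. It is complex bilinear, with no conjugation, and for matrices it follows the rule of the matrix product.
\item $(a)_p=a(a+1)\cdots(a+p-1)$.
\item Numbered statements of \cite{BW} refer to its arXiv version.
\end{itemize}

\section{The logarithm of a block determinant}\label{sec-log}

\subsection{Unitary Brownian motion}

We use the normalization of \cite{BW}. The space $\mathfrak u(n)$ of skew-Hermitian matrices carries the inner product $-\frac12\tr(\xi\eta)$, the process $A$ is a standard Brownian motion in this Euclidean space, and $U$ solves the Stratonovich equation $dU=U\circ dA$. We take $U_0$ deterministic. A random starting point is handled by conditioning on it.

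The matrices $E_{ab}-E_{ba}$ and $i(E_{ab}+E_{ba})$ for $a<b$, together with the $i\sqrt2E_{aa}$, form an orthonormal basis of $\mathfrak u(n)$. Hence
\begin{equation}\label{cov}
dA_{ab}\,dA_{cd}=-2\delta_{ad}\delta_{bc}\,dt.
\end{equation}
Summing over indices gives, for any $n\times n$ matrix $C$,
\begin{equation}\label{rules}
dA\,C\,dA=-2\tr(C)\,I_n\,dt,\qquad \tr(C\,dA)\tr(C\,dA)=-2\tr(C^2)\,dt.
\end{equation}
In particular $dA\,dA=-2nI_n\,dt$, so the It\^o equation of $U$ is
\begin{equation}\label{ito}
dU=U\,dA-nU\,dt.
\end{equation}

\subsection{It\^o decomposition of the logarithm}

Set $\varrho_t=|\det Z_t|$. A block of a unitary matrix is a contraction, so $\varrho_t\le1$. Let $\tau=\inf\{t\ge0:\varrho_t=0\}$. After choosing an argument $\theta_0$ of $\det Z_0$, there is on $[0,\tau)$ a unique continuous logarithm
\[
L_t=\log\varrho_t+i\theta_t
\]
of $\det Z_t$. On the same interval we define the $n\times n$ matrix
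\[
H=QZ^{-1}PU=\begin{pmatrix}I_k&Z^{-1}W\\0&0\end{pmatrix}.
\]
The next computation only uses that $\tr(H)=\tr(H^2)=k$.

\begin{lemma}\label{log}
On $[0,\tau)$ we have
\[
dL=\tr(H\,dA)-k(n-k)\,dt,\qquad dL\,dL=-2k\,dt.
\]
\end{lemma}

\begin{proof}
Every local branch of $\log\det$ is holomorphic, with first and second differentials $\xi\mapsto\tr(Z^{-1}\xi)$ and $\xi\mapsto-\tr(Z^{-1}\xi Z^{-1}\xi)$ at $Z$. It\^o's formula therefore reads
\[
dL=\tr(Z^{-1}dZ)-\tfrac12\tr(Z^{-1}dZ\,Z^{-1}dZ).
\]
By \eqref{ito}, $Z^{-1}dZ=Z^{-1}PU\,dA\,Q-nI_k\,dt$. Cyclicity of the trace and the first rule in \eqref{rules} give
\begin{align*}
\tr(Z^{-1}dZ)&=\tr(H\,dA)-nk\,dt,\\
\tr(Z^{-1}dZ\,Z^{-1}dZ)&=\tr(H\,dA\,H\,dA)=-2(\tr H)^2\,dt=-2k^2\,dt.
\end{align*}
This proves the first formula. The second rule in \eqref{rules} then gives $dL\,dL=-2\tr(H^2)\,dt=-2k\,dt$.
\end{proof}

\subsection{Real powers of the determinant}

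\begin{proposition}\label{power}
Almost surely $\tau=+\infty$. Moreover, \eqref{key} holds for all $\lambda>0$ and $t\ge0$.
\end{proposition}

\begin{proof}
Fix $\lambda>0$, let $c_\lambda=k(n-k)\lambda+k\lambda^2$, and put $M_t=e^{\lambda L_t+c_\lambda t}$ for $t<\tau$. By Lemma \ref{log},
\[
dM=M\left(\lambda\,dL+\tfrac12\lambda^2\,dL\,dL+c_\lambda\,dt\right)=\lambda M\tr(H\,dA).
\]
Also $|M_t|=\varrho_t^\lambda e^{c_\lambda t}\le e^{c_\lambda t}$.

For $0<\ep<\varrho_0$, let $\tau_\ep=\inf\{t\ge0:\varrho_t\le\ep\}$. The process $M$ stopped at $\tau_\ep$ is a local martingale which is bounded on bounded time intervals, hence a martingale. On the event $\{\tau\le t\}$ we have $|M_{t\wedge\tau_\ep}|\le\ep^\lambda e^{c_\lambda t}$. Consequently
\[
\varrho_0^\lambda=\left|\E(M_{t\wedge\tau_\ep})\right|\le e^{c_\lambda t}\left(\ep^\lambda+\Pb(\tau>t)\right).
\]
Letting first $\ep\to0$ and then $\lambda\to0$, we get $\Pb(\tau>t)=1$ for every $t$.

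Thus $M$ is a local martingale on $[0,+\infty)$, bounded on bounded time intervals. So $\E(M_t)=M_0$, which is \eqref{key}.
\end{proof}

\section{Limit theorems}

\subsection{Asymptotics of the modulus}\label{sec-modulus}

Let $V$ be a Haar distributed element of $\U(n)$, and set $\varrho_\infty=|\det(PVQ)|$.

\begin{lemma}\label{modulus}
As $t\to+\infty$, $\varrho_t$ converges in distribution to $\varrho_\infty$, and $\varrho_\infty^2$ has the law of the beta product in Theorem \ref{main}. In particular $\varrho_\infty>0$ almost surely.
\end{lemma}

\begin{proof}
The first claim follows from the standard fact that $U_t\to V$ in distribution. We recall the reason. By the Peter--Weyl theorem, the eigenfunctions of the Laplacian $\Delta$ span a dense subspace of $C(\U(n))$. If $\Delta f=-\mu f$ with $\mu>0$, then $\E f(U_t)=e^{-\mu t/2}f(U_0)\to0=\E f(V)$. If $\mu=0$, then $f$ is constant, because $\U(n)$ is connected.

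To identify the law, we use the Gram--Schmidt computation of Wishart determinants (see \cite{Goodman}). Let $G$ be an $m\times k$ matrix of independent standard complex Gaussian variables, with $m\ge k$. Then $\det(G^*G)$ is the product of the squared distances from each column to the span of the preceding ones. Given the preceding columns, the $j$-th factor is the squared norm of a standard Gaussian vector in $\C^{m-j+1}$, that is, a gamma variable of shape $m-j+1$. So for every integer $p\ge1$,
\begin{equation}\label{gauss}
\E\left(\det(G^*G)^p\right)=\prod_{j=1}^k(m-k+j)_p.
\end{equation}
Now take $m=n$ and $G$ independent of $V$. By Gram--Schmidt, $G=V'QR$, where $V'\in\U(n)$ and $R\in\C^{k\times k}$ are measurable functions of $G$. Then
\[
|\det(PVG)|^2=|\det(PVV'Q)|^2\,\det(G^*G).
\]
Conditioning on $V$ shows that $PVG$ is a $k\times k$ standard Gaussian matrix. Conditioning on $G$ shows that $VV'$ is Haar distributed and independent of $G$. We take $p$-th moments and apply \eqref{gauss} with $m=k$ and with $m=n$, which gives
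\[
\E\left(\varrho_\infty^{2p}\right)=\prod_{j=1}^k\frac{(j)_p}{(n-k+j)_p}=\prod_{j=1}^k\prod_{\ell=1}^{n-k}\frac{j+\ell-1}{j+\ell-1+p}.
\]
The last equality is a telescoping product of $(a)_p/(a+1)_p=a/(a+p)$. The middle expression is the $p$-th moment of $\prod_{j=1}^k\mathfrak B_{j,n-k}$. The last expression is symmetric in $k$ and $n-k$, so it is also the $p$-th moment of $\prod_{j=1}^{n-k}\mathfrak B_{j,k}$. A law on $[0,1]$ is determined by its moments, and the lemma follows.
\end{proof}

\subsection{Asymptotic windings}\label{sec-winding}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{power} the determinant never vanishes, so Lemma \ref{log} holds for all times. It shows that $\varrho=e^{\re L}$ is a continuous semimartingale. Since the drift of $L$ is real, it also shows that $\theta=\im L$ is a continuous local martingale. The limit of $\varrho_t^2$ is given by Lemma \ref{modulus}.

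Fix $s>0$. By the same lemma, $\log\varrho_t$ converges in distribution to a finite random variable. Hence $\varrho_t^{s/t}\to1$ in probability, and since $0<\varrho_t\le1$,
\begin{equation}\label{negligible}
\E\left|1-\varrho_t^{s/t}\right|\to0.
\end{equation}
Using \eqref{negligible} and then \eqref{key} with $\lambda=s/t$, we obtain
\begin{align*}
\E\left(e^{is\theta_t/t}\right)&=\E\left(\varrho_t^{s/t}e^{is\theta_t/t}\right)+o(1)\\
&=e^{sL_0/t}\,e^{-k(n-k)s-ks^2/t}+o(1)\longrightarrow e^{-k(n-k)s}.
\end{align*}
Complex conjugation gives the limit $e^{-k(n-k)|s|}$ for $s<0$. L\'evy's continuity theorem concludes the proof.
\end{proof}

\subsection{On the clock of the modulus}

The central intermediate result of \cite{BW}, their Theorem 4.1, concerns the functional
\[
S_t=\int_0^t\tr\left((Z_uZ_u^*)^{-1}-I_k\right)du.
\]
We did not need it, but it follows from the same argument.

\begin{proposition}
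As $t\to+\infty$, $S_t/t^2$ converges in distribution to the hitting time of the level $k(n-k)$ by a standard real Brownian motion.
\end{proposition}

\begin{proof}
Let $N_t=\int_0^t\tr(H\,dA)$. From \eqref{cov}, $\overline{A_{ab}}=-A_{ba}$ and $ZZ^*+WW^*=I_k$, we get
\[
dN\,d\overline N=2\tr(HH^*)\,dt=2\tr\left((ZZ^*)^{-1}\right)dt.
\]
Together with $dN\,dN=-2k\,dt$, this shows that $S$ is the quadratic variation of
\begin{equation}\label{realpart}
\re N_t=k(n-k)t+\log(\varrho_t/\varrho_0).
\end{equation}
For $\lambda>0$, the local martingale $\exp(\lambda\re N_t-\lambda^2S_t/2)$ is then bounded on bounded time intervals. (It is the martingale of \cite[Lemma 4.3]{BW}.) Hence
\[
\E\left(\varrho_t^\lambda e^{-\lambda^2S_t/2}\right)=\varrho_0^\lambda e^{-k(n-k)\lambda t}.
\]
Taking $\lambda=s/t$ and using \eqref{negligible}, we find $\E(e^{-s^2S_t/(2t^2)})\to e^{-k(n-k)s}$ for every $s>0$. This is the Laplace transform of the hitting time, evaluated at $s^2/2$.
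\end{proof}

Formula \eqref{realpart} also suggests why a hitting time appears, a point left unexplained in \cite{BW}. The process $\re N$ is a Brownian motion run with the clock $S$. Up to time $t$ it stays below $k(n-k)t-\log\varrho_0$, and at time $t$ it is within a tight distance of that level.

\subsection{On the integrability of $\theta_t$}

We finish by showing that the word ``local'' cannot be removed from Theorem \ref{main}.

\begin{proposition}\label{strict}
For all sufficiently large $t$, $\E|\theta_t|=+\infty$. In particular $\theta$ is not a martingale.
\end{proposition}

\begin{proof}
The heat kernel of $\U(n)$ at time $1$ is bounded by some constant $K$. By the Markov property, for every $t\ge1$ the density of $U_t$ with respect to the Haar measure is also bounded by $K$. The logarithm of a beta variable is integrable, so Lemma \ref{modulus} gives
\begin{equation}\label{bounded}
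\sup_{t\ge1}\E|\log\varrho_t|\le K\,\E|\log\varrho_\infty|<+\infty.
\end{equation}
Suppose that $t\ge1$ and $\E|\theta_t|<+\infty$. Then $L_t$ is integrable. Since $\re L_t\le0$, we have $|e^{\lambda L_t}-1|\le\lambda|L_t|$ for $\lambda>0$. By dominated convergence we may take the right derivative of \eqref{key} at $\lambda=0$, which gives $\E(L_t)=L_0-k(n-k)t$. Taking real parts,
\[
\E|\log\varrho_t|=|\log\varrho_0|+k(n-k)t.
\]
For large $t$ this contradicts \eqref{bounded}.
\end{proof}

\end{document}
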